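# Multi-Parameter Persistent Homology in Nearly Optimal Time for Bounded Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing a minimal presentation of multi-parameter persistent homology is as hard as matrix multiplication in general. We show that this obstacle disappears when the filtration carries few homology classes at a time. Consider a $d$-parameter filtration with $n$ cells in which the Betti numbers of the sublevel complexes, the chunks and the cell boundaries have bounded size. For every fixed $d\ge2$, we compute a minimal presentation and all multigraded Betti numbers in time $n^{\lfloor d/2\rfloor+o(1)}$. This is almost linear for two and three parameters, and the exponent is optimal for every $d$. The algorithm rests on two results of independent interest. First, in any number of parameters, a data structure built in near-linear time returns every structure map of the persistence module in polylogarithmic time. Second, the upper bound $n^{\lfloor d/2\rfloor}$ for the Betti numbers of monomial ideals extends, up to a factor $n^{o(1)}$, to all multigraded modules of bounded pointwise dimension.

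## 1 Introduction

Many datasets come with several natural scale parameters, and *multi-parameter persistent homology* describes how their topology changes with all of them at once. The resulting persistence module has no complete discrete invariant [7]. Most computations therefore start from a *minimal presentation* of the module or from its *multigraded Betti numbers*, and obtaining these from a large complex is a basic task of the field.

Fugacci and Kerber [11] approached this task by shrinking the input. Their chunk algorithm cancels pairs of cells that enter the filtration together, and it returns a smallest quasi-isomorphic chain complex. That complex can still be large even if every sublevel complex has simple topology, because homology classes may be created and destroyed at many different parameter values. One is then left with a global matrix reduction. We show that the global reduction can be avoided in this situation.

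**Contribution.** We say that a filtration has *width* at most $w$ if $w$ bounds the total Betti number of every sublevel complex, the number of cells sharing a value, and the number of cells in a boundary. For fixed $d\geq 2$, put

$$
T_d(n,w)=\begin{cases} n^{d/2}\,(w\log n)^{O(1)} & \text{if } d \text{ is even,}\\[2pt] n^{(d-1)/2}\;2^{O(\sqrt{\log n\,\log w})} & \text{if } d \text{ is odd.}\end{cases}
$$

Thus $T_d(n,w)=n^{\lfloor d/2\rfloor+o(1)}$ whenever $w=n^{o(1)}$. For a $d$-parameter filtration of fixed dimension, with $n$ cells and width at most $w$, we prove the following over any field.

- A minimal presentation and all multigraded Betti numbers can be computed deterministically in time $T_d(n,w)$ (Theorem 14). The output can have size $\Omega(n^{\lfloor d/2\rfloor})$ for constant $w$ (Proposition 12).
- After $n\,(w\log n)^{O(1)}$ preprocessing time, the map in homology between any two parameter values $p\le q$ is available in time $(w\log n)^{O(1)}$ (Theorem 13). This holds for every $d$, even when the minimal presentation is far larger than the data structure.
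- The sum of all multigraded Betti numbers is at most $T_d(n,w)$. This bound applies to every multigraded module with $n$ generators and relations and pointwise dimension at most $w$ (Theorem 11). Without the last hypothesis, the sum can be $\Omega(n^{d-1})$.

Our algorithm *adds* local pairs where the chunk algorithm removes them. The new cells act as shortcuts, so that the homology of each sublevel complex can be read from a small part of it. We then search the parameter space for the points that carry Betti numbers. The search relies on the fact that such a point remains detectable when the parameter grid is coarsened in a suitable direction.

We have not optimized the dependence on $w$. The results give no improvement for noisy inputs whose Betti numbers are comparable to $n$.

**Comparison with related work.** For two parameters, Lesnick and Wright [13] compute minimal presentations in cubic time, and faster practical methods appear in [2, 12]. Dey, Lavrenko and Mukherjee [8] recently reached matrix multiplication time and proved a matching lower bound for general chain complexes. Dey and Varshney [9] extend the matrix reduction approach to three parameters. For homology in dimension zero, Luo, Morozov and Scoccola [14] compute bigraded Betti numbers in log-linear time, and minimal presentations over any poset in quadratic time. None of these algorithms restricts the width. We know of no earlier almost-linear bound for filtrations of bounded width in arbitrary homological dimension. Some restriction is to be expected, since computing the Betti numbers of a single complex is as hard as computing the rank of a sparse matrix [10].

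On the algebraic side, Bayer, Peeva and Sturmfels [3] bound the Betti numbers of a monomial ideal by the face numbers of a cyclic polytope. This gives $O(n^{\lfloor d/2\rfloor})$ for modules with one generator. Beecher [4] bounds the Betti numbers of multigraded modules in terms of the rank and the first two Betti numbers, without using the pointwise dimension.

Several of our tools have known origins. The data structure combines range trees [5] with homology annotations [6] and algebraic Morse matchings [18]. Bauer, Dey, Kerber, Russold and Söls [1] used shortcut cells to resolve multi-critical bifiltrations, and observed that a non-minimal complex can have a shorter description than a minimal one. Boxes in which every object depends on a single coordinate go back to the work of Overmars and Yap on Klee's measure problem [16]. Lemma 5 is a combinatorial relative of the acyclicity lemma of Peskine and Szpiro [17].

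## 2 Background

**Multi-filtered chain complexes.** Fix a field $\mathbb F$ and integers $d\ge2$ and $K\ge0$. Hidden constants, including those in exponents, depend only on $d$ and $K$. Field operations and word operations have unit cost. We order $\mathbb Z^d$ coordinatewise, write $e_i$ for the unit vectors, and put $\mathbf 1=\sum_ie_i$.

A *$d$-filtered chain complex* $C$ is a chain complex over $\mathbb F$ with a finite basis of *cells*. Each cell $g$ has a *value* $v(g)\in\mathbb Z^d$, and all cells in $\partial g$ have value at most $v(g)$. A *chunk* is the set of cells of one value. The *length* of a chain is the number of cells in its support. The input has at most $n$ cells, of dimensions $0,\dots,K+1$. After replacing coordinates by their ranks, we may assume that all values lie in $\{1,\dots,n\}^d$.

The cells of value at most $p$ span a subcomplex $C^p$. We write
$$H_k^p=H_k(C^p),\qquad H^p=\bigoplus_{k\le K}H_k^p .$$
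Inclusions induce the *structure maps* $H^p\to H^q$ for $p\le q$, which make $H$ a *persistence module*. For $2\le w\le n$, the complex has *width at most $w$* if:

- **(W1)** $\dim H^p\le w$ for all $p$;
- **(W2)** every chunk has at most $w$ cells, and every cell boundary has length at most $w$.

There is no condition on the homology in dimension $K+1$, so $C$ may be a skeleton of a larger complex.

**Presentations and Betti numbers.** Persistence modules are the same as $\mathbb Z^d$-graded modules over $\mathbb F[x_1,\dots,x_d]$. A finitely generated module $M$ has a finite minimal free resolution $\cdots\to F_1\to F_0\to M$. The map $F_1\to F_0$ is a *minimal presentation*. The *multigraded Betti number* $\beta_i(M)(p)$ counts the generators of $F_i$ at $p$.

**Boxes and Koszul complexes.** A *box* is a set $B=\prod_i(a_i,b_i]\subset\mathbb Z^d$ with $a_i<b_i$. Its *corners* are the points of $\prod_i\{a_i,b_i\}$, among them the *lower corner* $a$ and the *upper corner* $b$. A cell is *in* $B$ if its value lies in $B$. The box is *empty* if no cell of the input is in it. Axis-parallel hyperplanes cut a box into a grid of smaller boxes, which we call *tiles*.

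The *Koszul complex* $\operatorname{Kos}(M;B)$ is the total complex of the cubical diagram formed by $M$ on the corners of $B$. A corner that takes $i$ coordinates from $a$ sits in degree $i$, so the complex lives in degrees $0,\dots,d$. For the unit box $\{p\}$, its $i$th homology has dimension $\beta_i(M)(p)$ [15, Chapter 1].

We call $B$ *critical for $M$* if $\operatorname{Kos}(M;B)$ is not acyclic, and simply *critical* if it is critical for $H$. The *critical points* are thus the points that carry a multigraded Betti number of $H$. We use four facts.

- **(K1)** $\operatorname{Kos}(-;B)$ is an exact functor.
- **(K2)** If all maps of the cube in some direction are isomorphisms, then $B$ is not critical for $M$.
- **(K3)** Let $F$ be a bounded complex of free modules, and let $F_B$ be the subquotient complex spanned by its generators in $B$. Then the total complex of $\operatorname{Kos}(F;B)$ has the homology of $F_B$. In particular, if $F$ resolves $M$, then $\operatorname{Kos}(M;B)$ has the homology of $F_B$.
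- **(K4)** If a box that is critical for $M$ is cut into tiles, then some tile is critical for $M$.

The first two are immediate. For (K3), the Koszul complex of a free module with one generator is a tensor product of $d$ two-term complexes. It equals $\mathbb F$ in degree $0$ if the generator is in $B$, and it is acyclic otherwise. For (K4), the complex $F_B$ has a filtration whose quotients are the corresponding complexes of the tiles.

**Dyadic boxes.** A *dyadic interval* has the form $(m2^s,(m+1)2^s]$ with integers $m,s\ge0$, and a *dyadic box* is a product of $d$ such intervals. Let $N$ be the least power of two with $N\ge n$, and put $\Gamma=(1+\log_2N)^d$. Every point of $(0,N]^d$ lies in $\Gamma$ dyadic boxes inside $(0,N]^d$.

For a dyadic interval $I=(a,b]$, let $\mathcal F(I)$ consist of $I$ and the maximal dyadic intervals inside $(0,a]$. For a dyadic box $B=\prod_iI_i\subseteq(0,N]^d$ with upper corner $b$, the *family* $\mathcal F(B)$ consists of all products of members of $\mathcal F(I_1),\dots,\mathcal F(I_d)$. It partitions $\prod_i(0,b_i]$ into at most $\Gamma$ boxes, and

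$$B'\in\mathcal F(B)\ \Longrightarrow\ \mathcal F(B')\subseteq\mathcal F(B).\tag{1}$$

Every member other than $B$ has an upper corner smaller than $b$.

## 3 Algorithm

The input is a $d$-filtered chain complex of width at most $w$. Phase I builds a data structure for the structure maps of $H$. Phase II uses it to find the critical points, and Phase III assembles the presentation.

**Phase I: Expansion.** Let $c$ be a $(j+1)$-chain in $C^b$. To *expand along $c$ at $b$* means to add two cells of value $b$: a *shortcut* $f$ of dimension $j+1$ and a *witness* $\mu$ of dimension $j+2$, with
$$\partial f=\partial c,\qquad \partial\mu=f-c .$$
This reverses the removal of a local pair in [11]. It does not change $H$, because the new complex modulo the old one is acyclic at every value. Within this phase, $C$ denotes the current, expanded complex.

We proceed in stages $j=0,\dots,K$. Stage $j$ gives every dyadic box $B\subseteq(0,N]^d$ a *table* with three entries:

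- a label *positive*, *negative* or *global* for each $j$-cell in $B$;
- for each positive $j$-cell $g$, a *partner* $\lambda(g)$, which up to sign is a $(j+1)$-cell in $B$;
- a set $\operatorname{Rel}_j(B)$ of $(j+1)$-cells in $B$.

Distinct cells have distinct partners. The negative cells of $B$ are exactly the partners, so no $0$-cell is negative. Boxes without cells have empty tables and are not stored.

A cell may have different labels in different boxes. Relative to a fixed family $\mathcal F(B)$, however, every cell of $C^b$ has one label. Writing $z_g$ for the coefficient of $g$ in $z$, we define the linear maps

$$h(z)=\sum_{g\text{ positive}}z_g\,\lambda(g),\qquad \varphi(z)=\text{the global part of } z-\partial h(z),\qquad \hat z=z-h(\partial z).$$

Let $W$ be the span of the vectors $\varphi(\partial\rho)$ with $\rho\in\operatorname{Rel}_j(B')$ and $B'\in\mathcal F(B)$. Lemma 2 will show that a $j$-cycle $z$ bounds in $C^b$ exactly when $\varphi(z)\in W$. In that case, we choose a combination $y$ of these cells $\rho$ with $\varphi(\partial y)=\varphi(z)$. Then $z$ is the boundary of

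$$\operatorname{fill}(z)=y+h(z-\partial y).$$

Stage $j$ visits the boxes by increasing coordinate sum of their upper corner $b$. Among boxes with the same upper corner, the unit box comes first.

*Unit boxes.* Let $B=\{b\}$. The input cells in $B$ are global. An added pair of value $b$ is *own* if it was created during a visit to $B$, and *foreign* otherwise. Both cells of an own pair are negative, and both cells of a foreign pair are positive.

Go through the foreign pairs $(f,\mu)$ with $\dim f=j$ in order of creation, and write $\partial\mu=f-c$. Expand along $\mu+h(c)$ at $b$, obtaining an own pair $(f',\mu')$, and set
$$\lambda(f)=f',\qquad\lambda(\mu)=-\mu' .$$
The second assignment belongs to the table of the next stage.

*Other boxes.* The negative $j$-cells of $B$ are known from the previous stage. Let $\varphi'$, $W'$ and $\operatorname{fill}'$ refer to the family of the unit box $\{b\}$, and let all other symbols refer to $\mathcal F(B)$. For a $j$-chain $y$, put
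$$\chi(y)=\bigl(\varphi(\partial y),\ \ \varphi'(\hat y)\bmod W'\bigr).$$
This uses the tables of $\mathcal F(B)$ only in dimension $j-1$.

Scan the remaining $j$-cells $g$ in $B$. If $\chi(g)$ is not in the span of the $\chi$-values of the current global $j$-cells of $\mathcal F(B)$, label $g$ global. Otherwise, label $g$ positive and find a chain
$$y=g-(\text{a combination of global cells})\quad\text{with}\quad\chi(y)=0 .$$
Expand along $\operatorname{fill}'(\hat y)$ at $b$, and let $\lambda(g)$ be the new shortcut.

*All boxes.* To finish the visit, consider the $(j+1)$-cells $\rho$ that were in $B$ at the start of the stage. Let $\operatorname{Rel}_j(B)$ be a maximal set of them whose vectors $\varphi(\partial\rho)$ are linearly independent.

*Queries.* To obtain a basis of $H_j^p$, use the family of $\{p\}$. Compute a basis of the space of combinations $y$ of global $j$-cells with $\varphi(\partial y)=0$. Among the corresponding cycles $\hat y$, select by a fixed rule a maximal set whose $\varphi$-values are independent modulo $W$.

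A *query* $p\le q$ returns the matrix of $H^p\to H^q$ in these bases. It is found by applying the map $\varphi$ of $\{q\}$ to the cycles chosen at $p$ and at $q$, and solving a linear system modulo $W$. Coordinates above $n$ are replaced by $n$, and $H^p=0$ if some $p_i\le0$.

**Phase II: Search for critical points.** This phase uses only queries and the values and dimensions of the input cells. To *test* a box means to compute the homology of its Koszul complex, which takes $O(1)$ queries. Testing a point yields its multigraded Betti numbers.

For a point $a$, let $a[i{:}t]$ be $a$ with its $i$th coordinate replaced by $t$. Let $D_i(a)$ be the set of $t>a_i$ at which the rank of $H^a\to H^{a[i:t]}$ is smaller than at $t-1$. This set has at most $w$ elements, and binary search finds it with $O(w\log n)$ queries. Finally, let $R_k^p\subseteq C_k^p$ be the space of $k$-boundaries, and put $R=\bigoplus_{k\le K}R_k$.

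*Three parameters.* Put
$$r=2^{\lceil\sqrt{\log_2n\,\log_2w}\,\rceil},$$
and let $\ell\ge0$ be least with $r^{\ell+1}\ge n$. A box has *shape* $s\in\mathbb N^3$ if its $i$th side is $(m_ir^{s_i},(m_i+1)r^{s_i}]$ for integers $m_i\geq0$. A box of shape $s+\mathbf 1$ is the *parent* of its $r^3$ tiles of shape $s$.

Let $B$ be such a parent, with lower corner $a$ and upper corner $b$. For each of the $r^2$ pairs of grid coordinates $x\in(a_1,b_1]$ and $y\in(a_2,b_2]$, define a one-parameter module by

$$E_{x,y}^{\,z}=R^{(x,y,z)}\big/\bigl(R^{(x,a_2,z)}+R^{(a_1,y,z)}\bigr),\qquad z\in\mathbb Z .$$

We call $B$ *quiet* if it is empty, all maps $E_{x,y}^{\,a_3}\to E_{x,y}^{\,b_3}$ are injective, and the analogous maps along the other two axes are injective. Lemma 8 shows how to list the boxes that are not quiet.

For $s\in\{0,\dots,\ell\}^3$, by decreasing coordinate sum, compute the set $\operatorname{Crit}(s)$ of critical boxes of shape $s$. To do so, test all tiles of the following boxes of shape $s+\mathbf 1$:

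- those that are not quiet;
- if all $s_i<\ell$, those that contain a member of $\operatorname{Crit}(s+e_i)$ for some $i$.

Return $\operatorname{Crit}(0,0,0)$.

*Any other number of parameters.* We recurse from $d$ to $d-2$. A *flat* is obtained by fixing two coordinates. The restriction of $C$ to a flat is a $(d-2)$-filtered complex with at most $n$ cells. It satisfies (W1), and its queries are queries to $C$. All dyadic intervals below have length between $2$ and $2n$.

For every cell $g$, every pair $i<j$, and all dyadic intervals $I\ni v_i(g)$ and $J\ni v_j(g)$, do the following.

1. Take the nine flats whose $i$th and $j$th coordinates are endpoints or midpoints of $I$ and $J$, respectively. List their critical points recursively. If $d=2$, each flat is a single point, which we list.
2. For every listed point $p'$ and every dyadic $(d-2)$-dimensional box containing $p'$, adjoin the sides $I$ and $J$ to obtain a dyadic box $B$.
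3. For each of the $2d$ halves of $B$, with lower corner $a$, test the points of $D_1(a)\times\dots\times D_d(a)$. If all sides of $B$ have length $2$, also test the points of $B$.

**Phase III: Presentation.** Fix $k\le K$. At each critical point $p$, choose a basis of a complement of $\sum_i\operatorname{im}(H_k^{p-e_i}\to H_k^p)$. Call this set $G_p$, and let $G=\bigcup_pG_p$ be the set of generators.

For every dyadic box $B\subseteq(0,N]^d$ that contains a generator, store at most $w$ of its generators whose images at the upper corner span the same space as the images of all its generators. For a unit box, the list is $G_p$. For a larger box, it is selected from the lists of two halves. Given a point $q$, we can then select from the lists of $\mathcal F(\{q\})$ a set $G(q)\subseteq G$ whose images form a basis of $H_k^q$. If some $q_i\le 0$, this set is empty.

Let $Z$ be the kernel of the map from the free module on $G$ to $H_k$. At each critical point $p$, put
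$$S=G_p\cup\bigcup_qG(q),$$
where $q$ runs over the corners of $\{p\}$ other than $p$. Let $Z_S\subseteq Z$ consist of the relations supported on $S$. Output a basis of a complement of $\sum_iZ_S^{p-e_i}$ in $Z_S^p$. These spaces are kernels of matrices with at most $|S|\le2^dw$ columns, which queries provide.

## 4 Correctness

**Theorem 1.** *For each $k\le K$, the algorithm returns all multigraded Betti numbers of $H_k$ and a minimal presentation of $H_k$ in which every relation has at most $2^dw$ terms.*

*Proof.* Queries are answered correctly by Proposition 3. Phase II finds every critical point by Proposition 9, and its tests give the Betti numbers. Proposition 10 handles the presentation. ∎

We now treat the three phases in turn.

**Expansion.** The tables maintain two invariants for every box $B$ with upper corner $b$. Labels are taken relative to $\mathcal F(B)$.

- **(I1)** For a positive cell $g$, the chain $\partial\lambda(g)-g$ contains only negative and global cells.
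- **(I2)** The $j$-boundaries of $C^b$ are spanned by the chains $\partial\lambda(g)$ for positive $j$-cells $g$, together with the chains $\partial\rho$ for $\rho\in\operatorname{Rel}_j(B')$ and $B'\in\mathcal F(B)$.

**Lemma 2.** *Suppose that (I1) holds in dimensions up to $j$. Let $z$ be a $j$-cycle and $y$ a $j$-chain in $C^b$.*

1. *We have $\varphi(z)=0$ if and only if $z=\partial h(z)$.*
2. *The map $y\mapsto\hat y$ fixes cycles and annihilates negative cells. The chain $\hat y$ is a cycle if and only if $\varphi(\partial y)=0$. This part needs (I1) only in dimensions below $j$.*
3. *The cycle $z$ is homologous to $\widehat{\varphi(z)}$.*
4. *If (I2) holds, then $z$ bounds in $C^b$ if and only if $\varphi(z)\in W$. In that case, $z=\partial\operatorname{fill}(z)$.*

The proof is a direct computation, given in Appendix A.

**Proposition 3.** *Phase I is well defined, establishes (I1) and (I2), and answers queries correctly.*

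*Proof.* We use induction over the stages and the order of the boxes. When $B$ is visited, all other members of $\mathcal F(B)$ have their tables. By (1), their labels mean the same in their own families and in $\mathcal F(B)$. It therefore suffices to check (I1) for the positive cells in $B$.

Let $B$ be a unit box, and let $(f,\mu)$ be a foreign pair with $\partial\mu=f-c$. All cells of $c$ are older than $f$. The positive ones in $B$ are either foreign shortcuts treated earlier in this visit or foreign witnesses treated in the previous stage. Hence $h(c)$ is defined, and
$$\partial\lambda(f)=f-\bigl(c-\partial h(c)\bigr),\qquad \partial\lambda(\mu)=\mu+h(c)-f' .$$
The chain $c-\partial h(c)$ has no positive cell, and $h(c)-f'$ has only negative cells. So (I1) holds for both $f$ and $\mu$.

Let $B$ be any other box. Apply Lemma 2(2) to $\mathcal F(B)$ and Lemma 2(4) to $\mathcal F(\{b\})$. They show that $\chi(y)=0$ exactly when $\hat y$ is a boundary in $C^b$. Thus $\operatorname{fill}'(\hat y)$ is defined when it is needed, and $\partial\lambda(g)=\hat y$. Since $\hat y-y$ consists of negative cells, (I1) holds.

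For (I2), expansions in stage $j$ or later create no new $j$-boundaries. So consider a $(j+1)$-cell $\rho$ of $C^b$ that was present at the start of the stage. If it is in a member $B'\ne B$ of the family, apply (I2) for $B'$. If it is in $B$, then $\varphi(\partial\rho)=\varphi(\partial y)$ for a combination $y$ of cells of $\operatorname{Rel}_j(B)$. Lemma 2(1) gives
$$\partial\rho=\partial y+\partial h\bigl(\partial(\rho-y)\bigr),$$
as required. This argument also covers boxes without cells.

Finally, Lemma 2(2) and (3) show that the cycles $\hat y$ considered in a query span the homology. By Lemma 2(4), the map $\varphi$ modulo $W$ is well defined and injective on homology. The query therefore finds bases and the correct matrix. ∎

**Search for critical points.** From here on, $C$ is the input complex again. The arguments in this part use only (W1). In an empty box, we may work with boundaries in place of homology. Put $M=\bigoplus_{k\le K}C_k/R_k$.

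**Lemma 4.** *For an empty box, being critical for $H$, for $M$ and for $R$ are equivalent.*

*Proof.* By (K3), the box is not critical for any $C_k$. With $R_{-1}=0$, there are exact sequences
$$0\to R_k\to C_k\to C_k/R_k\to0,\qquad 0\to H_k\to C_k/R_k\to R_{k-1}\to0 .$$
By (K1), the first shows that the box is critical for $R_k$ exactly when it is critical for $C_k/R_k$. If it is critical for none of these modules, the second shows that it is critical for no $H_k$. The converse follows from the same two sequences by induction on $k$. ∎

The next lemma drives the search. In a box cut into tiles, a *rod* in direction $i$ is the union of a full row of tiles in that direction.

**Lemma 5 (Coarsening).** *If an empty box has a critical tile, then it has a critical rod.*

*Proof.* By Lemma 4, we may work with $M$. Choose a finite free resolution $F$ of $M$ with $F_0=\bigoplus_{k\le K}C_k$. As the box $B$ is empty, $F_B$ vanishes in degree $0$.

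Let $a$ and $b$ be the lower and upper corners of $B$. For each corner $t$ of a tile, let $X^t\subseteq F_B$ be the subcomplex spanned by the generators of value at most $t$. Then $X$ is a complex of free modules on the grid. By (K3), the total complex of $\operatorname{Kos}(X;\tau)$ has the homology of $F_\tau$ for every tile $\tau$. Since some tile is critical, some $X^t$ is not acyclic.

Let $k$ be the largest degree in which any $X^t$ has homology, so $k\ge1$. Choose $t$ maximal with $H_k(X^t)\ne0$.

Suppose that no rod is critical. If $t_i=b_i$ for some $i$, then $X^t$ has a filtration whose quotients are the complexes of rods in direction $i$, and so it is acyclic. Hence $t_i<b_i$ for all $i$, and $t$ is the lower corner of a tile $\tau$.

In the total complex of $\operatorname{Kos}(X;\tau)$, the corners other than $t$ form a subcomplex. By the choice of $k$ and $t$, this subcomplex has homology only in degrees at most $(k-1)+(d-1)$. The quotient is $X^t$ shifted by $d$. It follows that
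$$H_{k+d}(F_\tau)\cong H_k(X^t)\ne0 .$$
But $F_\tau$ has the homology of $\operatorname{Kos}(M;\tau)$, which vanishes above degree $d$. This is a contradiction. ∎

For a box with lower corner $a$, define its *axis module* $A\subseteq R$ on the points $p\geq a$ by
$$A^p=\sum_iR^{\,a[i:p_i]} .$$

**Lemma 6.** *If a tile of the box is critical for $A$, then its $i$th side meets $D_i(a)$ for every $i$. In particular, at most $w^d$ tiles are critical for $A$, and none is if $H^a=0$.*

*Proof.* Put $L_i^p=R^{a[i:p_i]}\cap C^a$ and $L=\sum_iL_i$. For different $i$, the spaces $C^{a[i:p_i]}/C^a$ are spanned by disjoint sets of cells. Reducing modulo $C^a$ therefore gives
$$A^p/L^p\cong\bigoplus_iR^{a[i:p_i]}/L_i^p .$$
Each summand depends on one coordinate only. Since $d\ge2$, (K1) and (K2) show that a tile is critical for $A$ exactly when it is critical for $L$.

Now $L_i^p/R^a$ is the kernel of $H^a\to H^{a[i:p_i]}$. If the $i$th side of the tile misses $D_i(a)$, then $L$ is constant in direction $i$ on the corners of the tile, and (K2) applies. ∎

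Call a box *clear* if no cell has two coordinates of its value in the corresponding two sides of the box. A clear box is empty. Moreover, for $a\le p\le b$, each cell of $C^p$ exceeds $a$ in at most one coordinate, so $R^p=A^p$. By Lemmas 4 and 6,

$$\text{every critical point of a clear box lies in } D_1(a)\times\dots\times D_d(a).\tag{2}$$

A quiet box need not be clear, but the difference between $R$ and $A$ is invisible to its Koszul complexes.

**Lemma 7.** *Let $d=3$. A tile of a quiet box is critical if and only if it is critical for the axis module of that box.*

*Proof.* Let $p=(x,y,z)$ be a corner of a tile. Since the box is empty,
$$R^p=R^{(x,y,a_3)}+R^{(x,a_2,z)}+R^{(a_1,y,z)} .$$
Put $P_3^p=E_{x,y}^{\,a_3}$, which we take to be zero if $x=a_1$ or $y=a_2$. Define $P_1^p$ and $P_2^p$ in the same way for the other axes. The inclusions induce a surjection
$$P_1^p\oplus P_2^p\oplus P_3^p\longrightarrow R^p/A^p,$$
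which is natural in $p$.

Compose it with the projection $R^p/A^p\to E_{x,y}^{\,z}$. The composite annihilates $P_1^p$ and $P_2^p$. It is injective on $P_3^p$ because the box is quiet. So an element in the kernel of the surjection has zero third component, and by symmetry it is zero.

Thus $R/A\cong P_1\oplus P_2\oplus P_3$ on the grid. The module $P_i$ does not depend on the $i$th coordinate. The claim follows from (K1), (K2) and Lemma 4. ∎

**Lemma 8.** *Let $d=3$. At most $4r^2n$ boxes of a given shape $s+\mathbf 1$ are not quiet. They can be listed with $O(r^2n\log n)$ queries and $r^2n\,(w\log n)^{O(1)}$ further operations.*

The proof is in Appendix A. Its main point is that a one-parameter module with $m$ generators has at most $m$ deaths, so each cell accounts for only $O(r^2)$ boxes that are not quiet.

**Proposition 9.** *Phase II finds every critical point.*

*Proof.* Let $d=3$, and let $\tau$ be a critical box of shape $s$. If its parent $B$ is not quiet, then $\tau$ is tested. Suppose that $B$ is quiet, with lower corner $a$. Lemmas 6 and 7 give $H^a\ne0$, so $a_i>0$ and hence $a_i\geq r^{s_i+1}$ for all $i$. By (K2), we also have $a_i<n$. Thus $s_i<\ell$ for all $i$.

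By Lemma 5, $B$ contains a critical rod. This rod is a box of shape $s+e_i$ for some $i$. It has been found by induction, so $\tau$ is tested.

Now let $d\ne3$, and let $p$ be a critical point. Call the $2^d$ tiles obtained by halving all sides of a box its *octants*. We construct dyadic boxes $B_0\subset B_1\subset\cdots$ that contain $p$ and have a critical octant. Let $B_0$ be the one with all sides of length $2$. If $B_m$ is clear, Lemma 5 gives a critical rod in some direction $i$. Let $B_{m+1}$ be the dyadic box obtained by doubling the $i$th side of $B_m$. The rod is an octant of $B_{m+1}$.

By (2), a clear box containing $p$ has $H^a\ne0$, and hence $0<a_i<n$ for all $i$. If the box is dyadic, its sides are therefore shorter than $n$. So the sequence ends with a box $B$ that is not clear and whose sides have length at most $2n$.

Some cell has its $i$th and $j$th coordinates in the corresponding sides $I$ and $J$ of $B$, for some $i<j$. Let $\tau$ be a critical octant of $B$, and let $\tau'$ be its projection to the other $d-2$ coordinates. The complex $\operatorname{Kos}(H;\tau)$ has a filtration with four quotients. Up to shifts, they are the Koszul complexes over $\tau'$ of the restrictions of $H$ to four of the nine flats determined by $I$ and $J$.

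One of these quotients is not acyclic. By (K4), $\tau'$ contains a critical point of that flat. Hence the algorithm forms $B$ in step 2. If $B=B_0$, it tests $p$ directly. Otherwise, the preceding box of the sequence is a clear half of $B$ that contains $p$, and $p$ is tested by (2). ∎

**Presentation.**

**Proposition 10.** *Phase III returns a minimal presentation of $H_k$.*

*Proof.* Minimal generators and relations occur only at critical points. By the graded Nakayama lemma, $G$ is a minimal generating set. By the same lemma, it suffices to show that the relations output at $p$ form a basis of $Z^p/\sum_iZ^{p-e_i}$.

Let $\gamma\notin S$ be a generator of value at most $p$. Let $q$ be the least corner of $\{p\}$ that is at least the value of $\gamma$. Since $\gamma\notin G_p$, we have $q\ne p$. There is thus a relation
$$\rho_\gamma=\gamma-(\text{a combination of } G(q))\in Z^q .$$
Subtracting multiples of the $\rho_\gamma$ turns any relation at a corner of $\{p\}$ into one supported on $S$, in a unique way. On these corners, $Z$ is therefore the direct sum of $Z_S$ and the free module on the $\rho_\gamma$. The latter has no generator at $p$, so
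$$Z^p\Big/\sum_iZ^{p-e_i}\;\cong\;Z_S^p\Big/\sum_iZ_S^{p-e_i}.\qquad∎$$

## 5 Optimality and complexity

**Optimality.** Counting the points that Phase II can return gives an upper bound theorem for persistence modules.

**Theorem 11.** *If $C$ has at most $n$ cells and satisfies (W1), then*
$$\sum_{i,p}\beta_i(H)(p)\le T_d(n,w).$$
*In particular, this bound holds for every $\mathbb Z^d$-graded module over $\mathbb F[x_1,\dots,x_d]$ that has a presentation with at most $n$ generators and relations in total and whose graded pieces have dimension at most $w$.*

*Proof.* The Koszul complex of a point has total dimension at most $2^dw$, so it suffices to count critical points.

Let $d=3$. By Lemmas 6 and 7, a quiet box has at most $w^3$ critical tiles. If it has any, then by the proof of Proposition 9 it contains a member of some $\operatorname{Crit}(s+e_i)$. With Lemma 8, this gives
$$|\operatorname{Crit}(s)|\le4r^5n+w^3\sum_{i=1}^3|\operatorname{Crit}(s+e_i)| ,$$
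where the sum is omitted if some $s_i=\ell$. The recursion has depth at most $3\ell$, and $\ell\le\log_rn$. By the choice of $r$, every shape satisfies

$$|\operatorname{Crit}(s)|\le8r^5n\,(3w^3)^{3\log_rn}=n\,2^{O(\sqrt{\log n\log w})}.\tag{3}$$

For $d\ne3$, let $N_d$ be the maximal number of critical points of a $d$-filtered complex with at most $n$ cells that satisfies (W1), and put $N_0=1$. Phase II considers $O(n\log^2n)$ flats. Each listed point gives $O(\log^{d-2}n)$ boxes, and each box gives $O(w^d)$ points to test. Hence

$$N_d=O(n\,w^d\log^dn)\cdot N_{d-2}.\tag{4}$$

For even $d$, iterate (4) down to $N_0$. For odd $d$, iterate down to (3). The factors $(w\log n)^{O(1)}$ are then absorbed, because $2\le w\le n$. The last statement of the theorem is the case $K=0$. ∎

The exponent $\lfloor d/2\rfloor$ cannot be lowered, and for $d\geq3$ the bound on the pointwise dimension cannot be dropped.

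**Proposition 12.**

1. *There are $d$-filtered simplicial $2$-complexes with $n$ simplices and width $O(1)$ for which every presentation of $H_1$ has $\Omega(n^{\lfloor d/2\rfloor})$ generators.*
2. *Over an infinite field, there are modules with $n$ generators and relations whose multigraded Betti numbers sum to $\Omega(n^{d-1})$.*

*Proof.* (1) Let $m=\lfloor d/2\rfloor$. Start with a cycle graph with $m+2$ edges, all of whose simplices have value $\mathbf 1$. For $i=1,\dots,m$, replace its $i$th edge $uu'$ as follows.

For $t=1,\dots,k$, add a vertex $y_t$ and the edges $uy_t$ and $y_tu'$. Their coordinates $2i-1$ and $2i$ are $t+1$ and $k+2-t$, and their other coordinates are $1$. For $t<k$, add the edge $y_ty_{t+1}$ and the triangles $uy_ty_{t+1}$ and $u'y_ty_{t+1}$, at the least upper bound of $v(y_t)$ and $v(y_{t+1})$.

At any value, the indices $t$ that are present form an interval. The replacement is contractible if this interval is nonempty, and it consists of $u$ and $u'$ otherwise. So the width is $O(1)$, and $H_1^p\ne0$ exactly when all $m$ intervals are nonempty. The set of such $p$ has $k^m$ minimal elements, and each of them needs a generator. The complex has $O(k)$ simplices.

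(2) This is the usual example of generic flags. Take $m$ generators at the origin and $dm$ relations in general position, one at each point $te_i$ with $1\le t\le m$. For $p\in\{0,\dots,m\}^d$, the dimension at $p$ is $\max(0,m-\sum_ip_i)$. If $p\ge\mathbf 1$ and $\sum_ip_i=m+d-1$, the Koszul complex of $p$ is a single copy of $\mathbb F$ in degree $d$. There are $\binom{m+d-2}{d-1}$ such points. ∎

**Complexity.**

**Theorem 13.** *For a $d$-filtered chain complex with $n$ cells and width at most $w$, Phase I takes time and space $n\,(w\log n)^{O(1)}$. Afterwards, the matrix of any structure map $H^p\to H^q$, in bases that depend only on $p$ and on $q$ respectively, is computed in time $(w\log n)^{O(1)}$.*

*Proof.* We bound the number of cells, the number of global cells and the lengths of boundaries.

In stage $j$, each $j$-cell is in $\Gamma$ boxes and causes at most one expansion in each. The final complex thus has at most $(1+2\Gamma)^{K+1}n$ cells.

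Let $\gamma_j$ be the maximal number of global $j$-cells in a box, with $\gamma_{-1}=0$. A unit box has at most $w$ of them by (W2). In any other box, their $\chi$-values are linearly independent. The first component of $\chi$ has rank at most $\Gamma\gamma_{j-1}$. On its kernel, the second component depends only on the class of $\hat y$ in $H_j^b$, so it has rank at most $w$ by (W1). Therefore
$$\gamma_j\le\Gamma\gamma_{j-1}+w,\qquad|\operatorname{Rel}_j(B)|\le\Gamma\gamma_j .$$

Let $\sigma_j$ bound the lengths of all cell boundaries at the start of stage $j$, with $\sigma_0=w$. The boundary $z$ of a new shortcut is a cycle. After its negative cells are deleted, what remains is a chain $y$ made of one positive cell and of global cells. Lemma 2(2) gives $z=\hat z=\hat y$. The map $h$ does not increase lengths, so $z$ has length at most
$$(1+\Gamma\gamma_j)(1+\sigma_j).$$
This bound does not depend on how many boxes were visited earlier in the stage.

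The chain $\operatorname{fill}'(z)$ is longer than $z$ by at most $\Gamma^2\gamma_j(1+\sigma_j)$, because the sets $\operatorname{Rel}_j$ contain only cells present at the start of the stage. The chain $\mu+h(c)$ used in a unit box has length at most $\sigma_j$. These bounds control the boundaries of the new witnesses. We may thus take $\sigma_{j+1}=(w\log n)^{O(1)}\sigma_j$.

There are $K+1$ stages, so all chains and linear systems have size $(w\log n)^{O(1)}$. We keep the stored boxes and their tables in balanced search trees. Each pair of a cell and a box containing it then costs $(w\log n)^{O(1)}$ per stage, and so does each query. ∎

**Theorem 14.** *For a $d$-filtered chain complex with $n$ cells and width at most $w$, minimal presentations and all multigraded Betti numbers of $H_0,\dots,H_K$ can be computed deterministically in time $T_d(n,w)$. For $w=n^{o(1)}$, this is $n^{\lfloor d/2\rfloor+o(1)}$. For $K\ge1$, the exponent is optimal already at constant width.*

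*Proof.* By Theorem 13, Phase I is within the bound. Each query, each test and each computation of a set $D_i(a)$ costs $(w\log n)^{O(1)}$.

For $d=3$, Phase II considers $O(\log^3n)$ shapes. For each shape, it applies Lemma 8 and tests $r^3$ tiles per selected parent. By (3), this takes time $T_3(n,w)$.

For $d\ne3$, it makes $O(n\log^2n)$ recursive calls and spends $(w\log n)^{O(1)}$ time per point that they return. For $d\ge4$, writing down the cells of all restricted complexes adds $O(n^2\log^2n)$. For $d=2$, no restricted complex is needed. Induction gives time $T_d(n,w)$.

Phase III handles $\Gamma$ boxes per generator. It spends $(w\log n)^{O(1)}$ time per box and per critical point, so Theorem 11 bounds its total cost. Correctness is Theorem 1, and optimality follows from Proposition 12(1). ∎

## 6 Conclusion

For filtrations of bounded width, we have determined the complexity of computing minimal presentations up to a factor $n^{o(1)}$, for every fixed number $d\geq 2$ of parameters. In the same setting, all structure maps, and hence the rank invariant, are accessible after near-linear preprocessing.

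Three questions remain. We do not know whether the factor $2^{O(\sqrt{\log n\log w})}$ for odd $d$ can be replaced by $(w\log n)^{O(1)}$, even in Theorem 11. The algorithm has not been implemented, and a practical version would need a much smaller dependence on $w$. Finally, we have assumed that each cell enters at a single value, and it would be useful to treat multi-critical filtrations directly.

## A Proofs from Section 4

**Proof of Lemma 2.** By (I1), we have $h(\partial\lambda(g))=\lambda(g)$. So $h\partial$ is the identity on negative cells, and a cycle supported on negative cells is zero. Also by (I1), the chain $z-\partial h(z)$ contains no positive cell.

(1) If $\varphi(z)=0$, then $z-\partial h(z)$ is a cycle supported on negative cells, so it vanishes. The converse is clear.

(2) The map $y\mapsto y-h(\partial y)$ fixes cycles by definition. It annihilates negative cells by the first observation above. Moreover, $\partial\hat y=\partial y-\partial h(\partial y)$. By (1) in dimension $j-1$, this vanishes exactly when $\varphi(\partial y)=0$. For $j=0$, all three claims are trivial.

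(3) The cycle $z'=z-\partial h(z)$ is homologous to $z$, and it differs from $\varphi(z)$ by negative cells. By (2), we have $z'=\widehat{z'}=\widehat{\varphi(z)}$.

(4) By (1), we have $\varphi(\partial\lambda(g))=0$ for every positive cell $g$. So (I2) implies that $\varphi$ maps every boundary into $W$. Conversely, if $\varphi(z)=\varphi(\partial y)$, then (1) gives $z-\partial y=\partial h(z-\partial y)$. This says that $z=\partial\operatorname{fill}(z)$. ∎

**Proof of Lemma 8.** At most $n$ boxes of the given shape are not empty, and we find them by sorting the cells. By symmetry, it remains to treat the empty boxes that violate the condition along the third axis.

Group the boxes into *columns* $(a_1,b_1]\times(a_2,b_2]\times\mathbb Z$. All boxes of a column share the same $r^2$ modules $E_{x,y}$. Suppose that the column contains $m$ cells. Each $E_{x,y}$ is generated by boundaries of cells in the column, since the boundary of any other cell of $C^{(x,y,z)}$ lies in $R^{(x,a_2,z)}+R^{(a_1,y,z)}$.

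A one-parameter module with at most $m$ generators has at most $m$ bars. Hence the map $E_{x,y}^{\,z-1}\to E_{x,y}^{\,z}$ fails to be injective for at most $m$ values of $z$. A violating box has such a value in its third side. Summing over all columns and all three axes, at most $n+3r^2n\le4r^2n$ boxes are not quiet.

To list these boxes, note that $E_{x,y}^{\,z-1}\to E_{x,y}^{\,z}$ is surjective unless $z$ is the third coordinate of a cell in the column. So an empty box violates the condition exactly when some $\dim E_{x,y}^{\,z}$ drops along its third side. Between consecutive third coordinates of cells in the column, and after the last one, this dimension is non-increasing. It is constant for $z\ge n$. Binary search therefore finds all these drops with $O(m\log n)$ evaluations of the dimension. Columns without cells are skipped.

It remains to evaluate $\dim E_{x,y}^{\,z}$. Put
$$X=C^{(x,y,z)},\qquad Y=C^{(x,a_2,z)}+C^{(a_1,y,z)} .$$
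Let $m_k$ be the number of $k$-cells of $X$ that are not in $Y$. These numbers can be read from a sorted list of the cells of the column, prepared once for each pair $(x,y)$. Let $\varepsilon_k$ be the dimension of the space of $k$-boundaries of $X$ modulo those of $Y$, with $\varepsilon_{-1}=0$. Then $\dim E_{x,y}^{\,z}=\sum_{k\le K}\varepsilon_k$, and the rank–nullity theorem gives
$$\dim H_k(X)-\dim H_k(Y)=m_k-\varepsilon_k-\varepsilon_{k-1}.$$
The two summands of $Y$ intersect in $C^{(a_1,a_2,z)}$. Let
$$\iota_k\colon H_k^{(a_1,a_2,z)}\longrightarrow H_k^{(x,a_2,z)}\oplus H_k^{(a_1,y,z)}$$
be induced by the inclusions. The Mayer–Vietoris sequence yields
$$\dim H_k(Y)=\dim\operatorname{coker}\iota_k+\dim\ker\iota_{k-1}.$$
Thus $O(1)$ queries determine $\varepsilon_0,\dots,\varepsilon_K$ in turn. ∎
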